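\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\II}{\mathcal{II}}
\newcommand{\IIAB}{\mathcal{II}_{A,B}}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\PR}{\mathop{\mathbf{Pr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof that the inevitable intersection problem is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Inevitable intersection} ($\II$) is a total search problem in communication complexity. Alice holds a set from a family $A$, Bob holds a set from a family $B$, every member of $A$ meets every member of $B$, and the players have to name a common element. Gavinsky proved that $\II$ is hard for interactive randomised protocols when $A$ and $B$ are random families of $M$ subsets of $[n]$, each of size $k$.

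We give a simpler, self-contained proof of his theorem. It has two ingredients:
\begin{itemize}
\item one union bound, which controls the element frequencies in all subfamilies of a random family;
\item the identity $(\sqrt{ab}-p)^2=(a-p)(b-p)+p(\sqrt a-\sqrt b)^2$, averaged over the rectangles of a protocol.
\end{itemize}
We recover the theorem in its whole range of parameters, with its constants and its failure probability. The same proof improves the main term of the bound from $n^2/k^3$ to $n/k$. In particular, a suitable random instance has complexity $\Theta(n^{1/3})$, where the earlier bound gave $\Omega(n^{1/5})$.
\end{abstract}

\section{Introduction}

Two players who hold subsets of $[n]$ need $\Omega(n)$ bits of randomised communication to decide whether their sets are disjoint~\cite{KS92,Raz92,BJKS04}, and $\Omega(\sqrt n)$ bits are needed even under a product distribution~\cite{BFS86}. These proofs analyse the behaviour of a protocol on disjoint inputs.

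Gavinsky~\cite{Gav16} introduced a search problem that has no disjoint inputs. An instance $\IIAB$ of \emph{inevitable intersection} is a pair of families $A$ and $B$ such that every $x\in A$ meets every $y\in B$. The players know both families; on input $(x,y)\in A\times B$ they must output an element of $x\cap y$. The inputs are covered by $n$ monochromatic rectangles, one for each answer, so a lower bound cannot come from excluding large monochromatic rectangles.

The main result of~\cite{Gav16} concerns uniformly random families of $M$ sets of size $k$, where $1\le k\le\frac n3$ and $n^8\le M\le\frac12\binom nk^{1/2}$. It says that a protocol that succeeds on half of $A\times B$ must communicate more than
\[
\min\left\{\frac{\log M}3-8\log n,\ \frac{n^2}{93636\,k^3}-4\log n\right\}
\]
bits, unless some pair in $A\times B$ is disjoint or an event of probability less than $\exp(n-M^{1/3}+1)$ occurs.

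We know of no other proof of this theorem. The search for a common element has also been studied for sets with independent coordinates, by Bauer, Farshim and Mazaheri~\cite{BFM18} and by Huang, Mao, Wang, Yang and Zhang~\cite{HMWYZ25}; the latter work gives a lower bound of order $n/k$ for sets of expected size $k$. Those results do not apply to $\IIAB$ as they stand, since here the inputs are confined to two small families and the protocol may be tailored to them.

We keep Gavinsky's guiding idea, that a partition into rectangles conserves the expected size of the intersection, and replace the estimates that implement it. His proof applies the Chernoff bound three times, with a reverse Markov inequality and with passages from sets of fixed size to independent bits and from families to independent samples. It then discards the small rectangles and selects a suitable large one. None of these steps is needed below:
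\begin{itemize}
\item one union bound treats subfamilies of all sizes, including the whole family;
\item one inequality holds for every rectangle, and its average is the lower bound.
\end{itemize}
Apart from the inequalities of Markov, Jensen and Cauchy--Schwarz, we use only Maclaurin's inequality, whose short proof is included. The resulting bound, $\min\{\frac12\log M,\frac n{4k}-6\}$, is stronger than the original one (Theorem~\ref{t_main}).

The tools have well-known ancestors. Our identity is a single-rectangle form of the \emph{cut-and-paste} property of Hellinger distance, due to Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04}. Our union bound is the usual existence argument for extractors (see~\cite{RT00}), combined with the method of types~\cite{Csi98}.

\section{Preliminaries}

The family of $k$-element subsets of $[n]=\{1,\dots,n\}$ is denoted by $\binom{[n]}k$, and throughout the paper
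\[
p=\frac kn .
\]
We write $\log$ for the binary logarithm and $\ln$ for the natural one. Norms are Euclidean, square roots of vectors are taken coordinate-wise, and in vector expressions $p$ stands for $(p,\dots,p)$.

The \emph{profile} of a non-empty family $F\subseteq\binom{[n]}k$ is the vector $a\in[0,1]^n$, where $a_i$ is the fraction of the members of $F$ that contain $i$. Every profile satisfies $\sum_ia_i=k=np$. We measure its distance from the constant profile by\footnote{This is $2k$ times the squared Hellinger distance between $a/k$ and the uniform distribution on $[n]$.}
\[
d(a)=\|\sqrt a-\sqrt p\|^2=2\sum_i\bigl(a_i-\sqrt{pa_i}\bigr).
\]

We need the following form of a classical inequality (cf.~\cite{HLP52}).

\begin{claim}[Maclaurin's inequality]\label{c_mac}
Let the elements of a finite set have non-negative weights whose average is at most $1$. Then the product of the weights in a uniformly random subset of any fixed size has expectation at most $1$.
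\end{claim}

\begin{proof}
Increase the weights until their average is $1$. While there are two weights $u<1<v$, replace them by $1$ and $u+v-1$. This preserves their sum and increases their product by $(1-u)(v-1)$. The expectation has the form $\alpha+\beta(u+v)+\gamma uv$ with $\gamma\ge0$, so it does not decrease. After finitely many steps all weights are $1$.
\end{proof}

\subsection*{Communication complexity}

We follow the conventions of~\cite{Gav16}. By $\R_{1/2}$ we denote the least cost of an interactive randomised protocol that is correct with probability at least $\frac12$ on every input. By $\R_{\U,1/2}$ we denote the least cost when the probability is also taken over a uniformly random input. Clearly $\R_{1/2}\ge\R_{\U,1/2}$, and in the second model the random bits can be fixed by averaging.

A deterministic protocol of cost $c$ partitions the inputs into at most $2^c$ non-empty rectangles $A'\times B'$, each labelled by an answer. We use no other property of protocols.

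\begin{definition}[Inevitable intersection~\cite{Gav16}]
Families $A$ and $B$ of subsets of $[n]$ form a \emph{valid instance} if no $x\in A$ is disjoint from any $y\in B$. In the problem $\IIAB$ the input is a pair $(x,y)\in A\times B$, Alice sees $x$, Bob sees $y$, and the correct answers are the elements of $x\cap y$.
\end{definition}

\section{Our argument}

Take a rectangle with label $\ell$, whose sides have profiles $a$ and $b$. A uniformly random pair from it intersects at $i$ with probability $a_ib_i$, so its label is correct with probability $a_\ell b_\ell$. Expanding both sides verifies that
\begin{equation}\label{e_id}
\bigl(\sqrt{a_ib_i}-p\bigr)^2=(a_i-p)(b_i-p)+p\bigl(\sqrt{a_i}-\sqrt{b_i}\bigr)^2 .
\end{equation}
Sum this over $i$, and average over the rectangles of a protocol of cost $c$.

On the left we have a sum of squares, and the square with $i=\ell$ alone is the success probability, up to $2p$.

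The first term on the right becomes the expected size of the intersection minus $k^2/n$. This is the quantity that Gavinsky's argument tracks. It is the same for all partitions, and for random families it is almost zero. A \emph{cover} obeys no such conservation law, which explains why the $n$ monochromatic rectangles do not contradict the lower bound.

The second term on the right is small when both profiles are nearly constant. We will see that a subfamily of density about $2^{-c}$ in a random family has $d(a)=O(c)$, so this term contributes $O(pc)$.

Thus the protocol succeeds with probability $O(pc)$, and constant success requires $c=\Omega(n/k)$.

\section{The communication complexity of $\II$}

Call a family $A\subseteq\binom{[n]}k$ of size $M$ \emph{balanced} if the size $m$ and the profile $a$ of each of its non-empty subfamilies satisfy
\begin{equation}\label{e_bal}
m\cdot d(a)\le\ln\binom Mm+\sqrt M .
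\end{equation}
This is the only property of random families that the lower bound needs.

\begin{lemma}\label{l_bal}
Let $1\le k\le\frac n3$ and $n^8\le M\le\binom nk$. A uniformly random $M$-element family $A\subseteq\binom{[n]}k$ is balanced with probability at least $1-\exp(n-M^{1/3})$.
\end{lemma}

\begin{proof}
Fix $m\in[M]$ and a vector $a$ that is the profile of some $m$-element family. Assign weights to elements, sets and families by
\[
w(i)=\frac{a_i}p,\qquad w(x)=\prod_{i\in x}w(i),\qquad w(F)=\prod_{x\in F}w(x).
\]
The average weight of an element is $1$. By Claim~\ref{c_mac}, the average weight of a $k$-element set is at most $1$. By the same claim again, a uniformly random $m$-element family $F\subseteq\binom{[n]}k$ has $\E[w(F)]\le1$.

If $F$ has profile $a$, then the inequality $\ln t\ge2(1-1/\sqrt t)$ gives
\[
\ln w(F)=m\sum_{i:\,a_i>0}a_i\ln\frac{a_i}p\ \ge\ 2m\sum_i\bigl(a_i-\sqrt{pa_i}\bigr)=m\cdot d(a).
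\]
By Markov's inequality, $F$ has profile $a$ with probability at most $e^{-m\cdot d(a)}$. Hence the expected number of $m$-element subfamilies of $A$ with profile $a$ is at most $\binom Mme^{-m\cdot d(a)}$. If the pair $(m,a)$ violates~\eqref{e_bal}, this is less than $e^{-\sqrt M}$.

The pair $(m,a)$ is determined by the vector $ma\in\{0,\dots,M\}^n$, whose coordinates sum to $mk$. So $A$ fails to be balanced with probability at most
\[
(M+1)^ne^{-\sqrt M}\le\exp\bigl(n+n\ln M-\sqrt M\bigr)\le\exp\bigl(n-M^{1/3}\bigr),
\]
where the last step uses $3\le n\le M^{1/8}$.\footnote{It suffices that $M^{-3/8}\ln M+M^{-1/6}\le1$. The left-hand side is below $0.6$ at $M=3^8$ and decreases from there on.}
\end{proof}

We can now state the lower bound. Its last line is the bound of~\cite[Theorem~1]{Gav16}.

\begin{theorem}\label{t_main}
Let $1\le k\le\frac n3$ and $n^8\le M\le\binom nk$, and let $A$ and $B$ be independent uniformly random $M$-element subfamilies of $\binom{[n]}k$. With probability higher than
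\[
1-\exp\bigl(n-M^{1/3}+1\bigr)-\PR[\exists x\in A,\,y\in B:\ x\cap y=\emptyset],
\]
the instance is valid and
\begin{align*}
\R_{1/2}(\IIAB)\ge\R_{\U,1/2}(\IIAB)
&>\min\left\{\frac{\log M}2,\ \frac n{4k}-6\right\}\\
&\ge\min\left\{\frac{\log M}3-8\log n,\ \frac{n^2}{93636\,k^3}-4\log n\right\}.
\end{align*}
\end{theorem}

The proof also bounds small success probabilities. If $A$ and $B$ are balanced, then a partition into $K\le\sqrt M$ labelled rectangles finds a common element with probability at most $\frac kn(11+2\ln K)$, whether or not the instance is valid.

In the next statement, the case $k=n^{3/5}$ is~\cite[Corollary~1]{Gav16}, and the case $k=n^{2/3}$ gives complexity $\Theta(n^{1/3})$.

\begin{corollary}\label{c_tight}
Let $n$ be sufficiently large, $n^{3/5}\le k\le n^{2/3}$ and $M=\lfloor2^{k^2/(5n)}\rfloor$. For random $A$ and $B$ as above, with probability at least $1-2M^{-3}$ the instance is valid and
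\[
\tfrac12\log M<\R_{\U,1/2}(\IIAB)\le\R_{1/2}(\IIAB)\le\lceil\log M\rceil+\lceil\log n\rceil .
\]
\end{corollary}

\begin{proof}
For large $n$ the hypotheses of Theorem~\ref{t_main} hold, and $\exp(n-M^{1/3}+1)\le M^{-3}$. A disjoint pair exists with probability at most $M^2(1-p)^k\le M^2e^{-k^2/n}\le M^{-3}$. Since $\frac nk\ge\frac{k^2}n\ge5\log M$, the first minimum in the theorem equals $\frac12\log M$. For the upper bound, Alice sends the index of her set and Bob announces a common element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
By Lemma~\ref{l_bal} and since $2<e$, with the stated probability the instance is valid and both families are balanced. Fix such $A$ and $B$, and let $(X,Y)$ be uniform in $A\times B$.

Consider a deterministic protocol of cost $c$ that succeeds with probability at least $\frac12$ and has $K\le2^c$ rectangles. If $K>\sqrt M$ then $c>\frac12\log M$, so assume that $K\le\sqrt M$. Let $r=A'\times B'$ be the rectangle that contains $(X,Y)$, let $\ell$ be its label, and let $a$ and $b$ be the profiles of $A'$ and $B'$. All of these are random variables, and $\PR[i\in X\cap Y\mid r]=a_ib_i$.

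Sum~\eqref{e_id} over $i$ and keep only the term $i=\ell$ on the left. As $\|\sqrt a-\sqrt b\|^2\le2d(a)+2d(b)$, we get
\begin{equation}\label{e_rect}
a_\ell b_\ell-2p\ \le\ \bigl(\sqrt{a_\ell b_\ell}-p\bigr)^2\ \le\ \ip{a-p}{b-p}+2p\bigl(d(a)+d(b)\bigr).
\end{equation}
We bound the expectations of the two terms on the right.

\emph{The first term.} It equals $\ip ab-pk$, so its expectation is $\E|X\cap Y|-pk$ for every partition. We may therefore evaluate it on the partition with a single rectangle. The profiles $\bar a$ and $\bar b$ of $A$ and $B$ satisfy $d(\bar a),d(\bar b)\le1/\sqrt M$, by~\eqref{e_bal} with $m=M$. Since $|t-p|\le2|\sqrt t-\sqrt p|$ for $t\in[0,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e_first}
\E\ip{a-p}{b-p}=\E|X\cap Y|-pk=\ip{\bar a-p}{\bar b-p}\le4\sqrt{d(\bar a)d(\bar b)}\le\frac4{\sqrt M}\le p .
\end{equation}

\emph{The second term.} Let $\mu=|A'||B'|/M^2$ be the measure of $r$; note that $|A'|,|B'|\ge\mu M$. From~\eqref{e_bal} and $\binom Mm\le(eM/m)^m$,
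\[
d(a)+d(b)\le\ln\frac{eM}{|A'|}+\ln\frac{eM}{|B'|}+\frac{\sqrt M}{|A'|}+\frac{\sqrt M}{|B'|}\le2+\ln\frac1\mu+\frac2{\mu\sqrt M}.
\]
Each rectangle occurs with probability equal to its measure, so $\E[1/\mu]=K\le\sqrt M$. By Jensen's inequality, $\E[d(a)+d(b)]\le4+\ln K$.

The success probability is $\E[a_\ell b_\ell]$, so averaging~\eqref{e_rect} yields
\[
\tfrac12\le\E[a_\ell b_\ell]\le2p+p+2p(4+\ln K)=p\,(11+2\ln K)\le p\,(11+2c).
\]
Hence $c>\frac n{4k}-6$, and the first bound is proved.

It remains to compare the two minima. The instance is valid, so~\eqref{e_first} gives $1\le\E|X\cap Y|\le pk+p\le2k^2/n$. Therefore $\frac{n^2}{93636\,k^3}\le\frac n{4k}$. Finally, $4\log n>6$ because $n\ge3$, and $\frac12\log M\ge\frac13\log M-8\log n$.
\end{proof}

\end{document}
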